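\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\kk}{\mathsf{k}}
\newcommand{\bB}{\mathfrak{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\yd}{{}^{G}_{G}\mathcal{YD}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\Gen}{\operatorname{Gen}}
\newcommand{\w}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Relations of Nichols algebras over non-abelian groups]{On the defining relations of Nichols algebras over non-abelian groups}
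\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heckenberger and Vendramin classified the finite-dimensional Nichols algebras of braid-indecomposable tuples of at least two simple Yetter--Drinfeld modules over non-abelian groups, and asked for their defining relations. In characteristic zero these were known for the series in the classification and for some of the sporadic examples. We give a presentation for every sporadic example. For five of them, including the three largest, the presentation is minimal and has relations of degrees two and three, together with one sextic relation for each of certain roots. The proof follows the space of relations along the Weyl groupoid.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

The classification of finite-dimensional pointed Hopf algebras by the lifting method asks for the finite-dimensional Nichols algebras over a group, and for their defining relations. Over abelian groups the relations were found by Angiono, first for standard braidings \cite{An1} and then in general \cite{An2,An3}.

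Over non-abelian groups, Heckenberger and Vendramin \cite{HV1,HV2} classified the braid-indecomposable tuples of at least two simple Yetter--Drinfeld modules with finite-dimensional Nichols algebra. Their method gives the Hilbert series, but not the relations, and it left the following problem.

\begin{quote}
\cite[Introduction]{HV1} Find a nice presentation, by generators and relations, of the Nichols algebras that occur in the classification.
\end{quote}

The problem is posed there in rank two, and applies equally to \cite{HV2}. In characteristic zero the classification consists of the series $\alpha,\gamma,\delta,\varepsilon,\varphi$ in rank at least three, and of the nine types in Table \ref{tab:types}. Angiono, Lentner and Sanmarco \cite{ALS} presented the algebras of the series and of type $\Gamma_2$, by twisting them to diagonal type. Three of the other eight types, all of rank two, are studied individually by Angiono and Sanmarco \cite{AnS} and by Angiono and Guti\'errez \cite{AnG}, under the names $\mathsf{HV}_1$, $\mathsf{HV}_3$, $\mathsf{HV}_4$; the first is our $\beta_2'$. As far as we know the remaining five were open, among them the two of rank three.

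We treat all nine types by one method, which uses neither those three papers nor a computer. Together with \cite{ALS}, this settles the problem in characteristic zero. Our results are the following.

\begin{itemize}
\item For any finite-dimensional Nichols algebra of a tuple of simple modules, we describe how the space of relations changes under a reflection (Theorem \ref{thm:transf}).

\medbreak
\item For the types $T$, $\beta_2'$, $\beta_2''$, $\beta_3'$, $\beta_3''$ we give an explicit minimal presentation (Theorems \ref{thm:T} and \ref{thm:beta}). The numbers of relations are as follows.
\begin{center}
\begin{tabular}{l|ccccc}
 & $T$ & $\beta_2'$ & $\beta_2''$ & $\beta_3'$ & $\beta_3''$\\ \hline
quadratic & 8 & 5 & 10 & 8 & 13\\
cubic & 8 & 5 & 0 & 7 & 3\\
sextic in root vectors & 6 & 2 & 2 & 9 & 9
\end{tabular}
\end{center}

\medbreak
\item For the other four types, the relations of degree at most three and the relations of the root subalgebras suffice (Theorem \ref{thm:Gamma}). We do not claim minimality here. A slightly weaker statement holds in every characteristic (Proposition \ref{prop:B2}); apart from this, we do not consider positive characteristic.
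\end{itemize}

The method comes from \cite{An1}. There, reflections are applied to the algebra defined by the expected relations, and a missing relation is forced into an antidominant degree, where there is no room for it. To reflect that algebra one has to check by computation that the expected relations survive each reflection. We reflect the space of relations itself. Up to terms of Serre type, the relations of two adjacent Nichols algebras are read from the two ends of a single Yetter--Drinfeld module, whose size is bounded by the PBW decomposition. An unexpected relation would generate a module too large for this bound. Letting a Levi factor act on the homology of a nilradical is of course an idea of Kostant \cite{Ko}, and bounding (co)homology by a PBW basis is standard, see \cite{MPSW}.

The article is organized as follows. Section \ref{sec:refl} recalls the reflection theory. In Section \ref{sec:transf} we study the transformation of relations. Section \ref{sec:tuples} describes the nine types and some of their simple modules. The presentations are in Section \ref{sec:pres}.

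\medbreak
\textbf{Notation.} The field $\kk$ is algebraically closed. It has characteristic zero, except in Sections \ref{sec:refl}, \ref{sec:transf} and Proposition \ref{prop:B2}, where the characteristic is arbitrary. We write $\G_N$ for the set of primitive $N$-th roots of unity.

Let $G$ be a group. The braiding of $\yd$ is $c(u\ot u')=gu'\ot u$ for $u\in U_g$, and $[u,u']_c=uu'-(gu')u$. For submodules $U,U'$ of an algebra in $\yd$, we write $[U,U']=(\ad U)U'$ for the span of these commutators. For graded objects with finite-dimensional components, $Y\preceq Z$ means that in each degree every simple object occurs in a composition series of $Y$ at most as often as in one of $Z$. A degree $\delta=\sum d_i\alpha_i$ is often written as the string $d_1d_2$ or $d_1d_2d_3$.

\section{Reflections of Nichols algebras}\label{sec:refl}

In this section we fix our language for relations and collect the facts that we need from \cite{AHS,HS1,HS2} and \cite[Chapters 12--14]{HS3}.

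\subsection{Spaces of relations}\

Let $A$ be a connected graded algebra in $\yd$. Put
\[ \Gen A=\Tor_1^A(\kk,\kk),\qquad \Rel A=\Tor_2^A(\kk,\kk). \]
They are computed by the bar complex, with terms $(A^+)^{\ot q}$, so they are graded objects of $\yd$, functorial in $A$. If $A=T(U)/I$ with $I\subseteq T^{\geq2}(U)$, then $\Rel A=I/(UI+IU)$. A set of homogeneous elements of $I$ generates $I$ if and only if its image spans $\Rel A$, and it does so minimally if and only if its image is a basis. We abbreviate $\Rel(V)=\Rel\bB(V)$.

Suppose that a homogeneous submodule $U\subseteq\bB(V)$ generates a copy of $\bB(U)$. We read a relation of $\bB(U)$ as a relation of $\bB(V)$ by lifting a basis of $U$ to homogeneous elements of $T(V)$. Its class is the image under $\Rel(U)\to\Rel(V)$, so it does not depend on the lifting.

\subsection{Reflections and PBW decompositions}\

Let $M=(M_1,\dots,M_\theta)$, $\theta\geq2$, be a tuple of simple objects of $\yd$, and let $V=\bigoplus M_i$. \emph{We always assume that $\bB(M):=\bB(V)$ is finite-dimensional.} It is graded by $\Z^\theta$, with $\deg M_i=\alpha_i$. We write $\Rel(M)=\Rel(V)$, and define in $\bB(M)$
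\[ \w{i_1\cdots i_k}=[M_{i_1},[M_{i_2},\dots,M_{i_k}]],\qquad L_{ij}^n=(\ad M_i)^nM_j,\qquad L_{ij}=\bigoplus_n L_{ij}^n, \]
for $i\neq j$. Let $m_{ij}$ be the largest $n$ with $L^n_{ij}\neq0$.

The reflection $M'=R_i(M)$ has entries $M'_i=M_i^*$ and $M'_j=L_{ij}^{m_{ij}}$. We give them the degrees $-\alpha_i$ and $\alpha_j+m_{ij}\alpha_i$. Then $M$ and $M'$ have the same roots, and their sets of positive roots differ only in $\pm\alpha_i$.

Let $K_i=K_i(M)$ and $K_i^\ell(M)$ be the algebras of right and of left coinvariants of the projection $\bB(M)\to\bB(M_i)$. Let $\cY_i(M)$ be the category of $\Z^\theta$-graded Yetter--Drinfeld modules over $\bB(M_i)\#\kk G$.

\begin{enumerate}
\item[(F1)] $\bB(M)=K_i\#\bB(M_i)$. Here $K_i$ is an algebra in $\cY_i(M)$, with the adjoint action, and it is generated by $\bigoplus_{j\neq i}L_{ij}$.

\item[(F2)] There is a monoidal equivalence $\Omega:\cY_i(M)\to\cY_i(M')$ which preserves the underlying graded objects of $\yd$, and $\Omega(K_i(M))\cong K_i(M')$ as algebras.

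\item[(F3)] There is an isomorphism $T_i:K_i^\ell(M')\to K_i(M)$ of graded algebras in $\yd$.

\item[(F4)] For each $i$ there are a numbering $\beta_1=\alpha_i,\beta_2,\dots,\beta_r$ of the set $\Delta_+$ of positive roots and simple submodules $M_{\beta_k}\subseteq\bB(M)_{\beta_k}$, generating copies of $\bB(M_{\beta_k})$, such that the multiplication $\bB(M_{\beta_r})\ot\dots\ot\bB(M_{\beta_1})\to\bB(M)$ is bijective. The products $A_k=\bB(M_{\beta_r})\cdots\bB(M_{\beta_{k+1}})$ are subalgebras, $A_1=K_i$, and $A_{k-1}=A_k\#\bB(M_{\beta_k})$. The isomorphism class of $M_\beta$ depends only on $\beta$.
\end{enumerate}

The smash products in (F4) come from the construction in \cite[Section 14.1]{HS3}. Indeed $A_{k-1}$ is the image, under $k-1$ maps as in (F3), of a right coideal subalgebra $E=(E\cap K_j)\#\bB(M''_j)$ of the Nichols algebra of an iterated reflection $M''$.

For $j\neq i$, the modules $M'_j$ and $[M'_j,M'_i]$ are homogeneous components of $K_i^\ell(M')$. Comparing degrees gives
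\begin{equation}\label{eq:T}
T_i(M'_j)=L_{ij}^{m_{ij}},\qquad T_i([M'_j,M'_i])=L_{ij}^{m_{ij}-1}\quad\text{if }m_{ij}\geq1.
\end{equation}

\subsection{Simple modules}\

Fix $i$. For a finite-dimensional simple $X\in\yd$, let
\[ L(X)=\bigoplus_n L^n(X),\qquad L^n(X)=(\ad M_i)^nX\subseteq\bB(M_i\oplus X). \]

\begin{enumerate}
\item[(F5)] The $L(X)$, with $X$ placed in any degree, are the finite-dimensional simple objects of $\cY_i(M)$. The last nonzero layer $X'=L^m(X)$ is simple in $\yd$, and $(\ad M_i^*)^nX'\cong L^{m-n}(X)$.
\end{enumerate}

The first layers are given by \cite[Proposition 6.5]{HS1}. One has $L^1(X)\cong(\id-c^2)(M_i\ot X)$, and $\sum[y,[y',x]_c]_c$ vanishes in $L^2(X)$ if and only if
\begin{equation}\label{eq:cubic}
\sum y\ot y'\ot x\in\ker\big((\id+c_1)(\id-c_2^2c_1)(\id-c_2^2)\big)\subseteq M_i\ot M_i\ot X .
\end{equation}
If $\dim X=1$, then $c^2$ is a scalar $s$ on $M_i\ot X$, and the operator in \eqref{eq:cubic} is
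\begin{equation}\label{eq:scalar}
(1-s)(\id+c)(\id-sc)\ot\id .
\end{equation}

\begin{remark}\label{rem:rank}
The map $c^2$ sends $(M_i)_g\ot X_h$ to the component obtained by conjugating $g$ and $h$ by $gh$. So it permutes the components with $gh\neq hg$ in cycles of length $l\geq2$. On the sum over such a cycle, the kernel of $\id-c^2$ has at most $1/l$ of the dimension.
\end{remark}

\section{Transformations of the space of relations}\label{sec:transf}

We now compare the relations of $\bB(M)$ with those of $K_i$. The outcome, Theorem \ref{thm:transf}, takes the place of the transformation of pre-Nichols algebras in \cite[Section 2]{An1}.

\subsection{Auxiliary results}\

\begin{lemma}\label{lem:smash}
Let $C=\bB(U)$, let $A$ be a connected graded algebra in $\yd$ which is a graded $C\#\kk G$-module algebra, and let $E=A\#C$.
\begin{enumerate}
\item[(a)] $\Gen E\preceq U\oplus\Gen A$ and $\Rel E\preceq\Rel C\oplus(U\ot\Gen A)\oplus\Rel A$.
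\item[(b)] Suppose that $E$ has a further grading in which $C$ has degree $0$ and $A$ is generated by $A^1$. Then the components of $\Rel E$ of degree $0$, $1$ and $\geq2$ are
\[ \Rel C,\qquad \Tor_1^C(\kk,A^1),\qquad \Rel A/U\cdot\Rel A . \]
The last identification is induced by the inclusion $A\subseteq E$.
\end{enumerate}
\end{lemma}

\begin{proof}
The terms $A\ot(A^+)^{\ot q}$ of the bar resolution of $\kk$ are the induced $E$-modules $E\ot_C(A^+)^{\ot q}$, and the differentials are $E$-linear. Since $E$ is a free right $C$-module, we obtain a spectral sequence of graded objects of $\yd$,
\[ E^2_{pq}=\Tor_p^C\big(\kk,\Tor_q^A(\kk,\kk)\big)\Longrightarrow\Tor_{p+q}^E(\kk,\kk). \]
For a $C$-module $Y$, the space $\Tor_1^C(\kk,Y)$ is the kernel of $C^+\ot_CY\to Y$, and $C^+\ot_CY$ is a quotient of $U\ot Y$. This gives (a). In (b), the rows $q=0$, $q=1$ and $q\geq2$ lie in degrees $0$, $1$ and $\geq 2$. Hence all differentials that start or end in total degree two vanish.
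\end{proof}

Put $N_i=N_i(M)=\Rel K_i$. By (F1) it is an object of $\cY_i(M)$. Define also
\[ P_i=\bigoplus_{\beta}\Rel(M_\beta)\ \oplus\bigoplus_{\{\beta,\gamma\},\ \beta\neq\gamma}M_\beta\ot M_\gamma,\qquad \beta,\gamma\in\Delta_+\setminus\{\alpha_i\}. \]

\begin{prop}\label{prop:bound}
$N_i\preceq P_i$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:smash}(a) to the smash products in (F4), by descending induction on $k$.
\end{proof}

\subsection{Reflecting the relations}\

For $\delta=\sum d_j\alpha_j$ let $|\delta|_i=\sum_{j\neq i}d_j$. An \emph{$i$-sector} is a coset of $\Z\alpha_i$. The object $N_i$ is the direct sum of its finite-dimensional parts in the $i$-sectors.

\begin{theorem}\label{thm:transf}
Fix $i$.
\begin{enumerate}
\item[(a)] If $|\delta|_i=0$, then $\Rel(M)_\delta=\Rel(M_i)_\delta$.
\item[(b)] If $\delta=n\alpha_i+\alpha_j$ with $j\neq i$, then $\Rel(M)_\delta$ is the kernel of the map
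\[ Z^n_{ij}\longrightarrow L^n_{ij},\qquad Z^n_{ij}=\big(\bB(M_i)^+\ot_{\bB(M_i)}L_{ij}\big)_\delta . \]
It is spanned by the classes of the elements $\sum(\ad y_1)\cdots(\ad y_n)x$, with $y_k\in M_i$ and $x\in M_j$, that vanish in $\bB(M)$.
\item[(c)] If $|\delta|_i\geq2$, then $\Rel(M)_\delta=(N_i/M_i\cdot N_i)_\delta$. If $X$ is a composition factor of this module, then $L(X)$ is a composition factor of $N_i$. In particular
\[ L^n(X)\preceq(P_i)_{\delta+n\alpha_i}\qquad\text{for all }n\geq0 . \]
\item[(d)] $N_i(R_i(M))\cong\Omega(N_i(M))$.
\end{enumerate}
\end{theorem}

\begin{proof}
The three identifications are Lemma \ref{lem:smash}(b), for the grading $|\cdot|_i$. The part of $T(V)$ with $|\cdot|_i=1$ is $\bigoplus_j(\ad T(M_i))(M_j)\ot T(M_i)$, and the corresponding part of $\bB(M)$ is $\bigoplus_jL_{ij}\ot\bB(M_i)$. This gives the last claim of (b).

The functor $N\mapsto N/M_i\cdot N$ is right exact and sends $L(X)$ to $X$. Applied to a composition series of a sector of $N_i$, it gives the second claim of (c); the third follows from Proposition \ref{prop:bound}. Finally, $\Omega$ is exact and monoidal, so by (F2) it identifies the bar complexes of $K_i(M)$ and $K_i(R_i(M))$.
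\end{proof}

The space $Z^n_{ij}$ is the quotient of $M_i\ot L^{n-1}_{ij}$ by the elements $\sum y\ot u\cdot x$, where $\sum y\ot u\in M_i\ot T(M_i)$ is a relation of $\bB(M_i)$ and $x\in L_{ij}$.

\begin{definition}
A degree $\delta$ is \emph{mixed} if $|\delta|_i\geq2$ for all $i$.
\end{definition}

\section{The sporadic tuples}\label{sec:tuples}

We recall the relevant part of the classification in Subsections \ref{sub:rankone} and \ref{sub:list}. In Subsection \ref{sub:restr} we derive restrictions on the degrees of relations.

\subsection{Four simple modules}\label{sub:rankone}\

We give names to the following Yetter--Drinfeld modules. For the relations of their Nichols algebras see \cite{An1,MS,Gr,AG}.

\begin{itemize}
\item A \emph{point} is a module $\kk x$ with $c(x\ot x)=p\,x\ot x$, $p\in\G_6$. The only relation is $x^6$.

\item A \emph{segment} has a basis $y_0,y_1$ of distinct degrees, with diagonal braiding, $q_{00}=q_{11}=-1$ and $q_{01}q_{10}\in\G_3$. The relations are $y_0^2$, $y_1^2$ and $[y_0,y_1]_c^3$.

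\item A \emph{triangle}, respectively a \emph{tetrahedron}, has a basis $(y_a)$ indexed by $\F_3$, respectively $\F_4$, of distinct degrees $g_a$, with
\[ g_ay_b=-y_{a\triangleright b},\qquad a\triangleright b=\kappa b+(1-\kappa)a . \]
Here $\kappa$ generates the multiplicative group of the field. The map $(a,b)\mapsto(a\triangleright b,a)$ has orbits of length three off the diagonal. The quadratic relations are the $y_a^2$ and the sums $\sum y_ay_b$ over these orbits. For a triangle there are no other relations. For a tetrahedron there is one more, $(y_a+y_b+y_d)^6$, for any fixed distinct $a,b,d$.
\end{itemize}

We call $x^6$, $[y_0,y_1]_c^3$ and $(y_a+y_b+y_d)^6$ the \emph{sextic relations}. On the tensor square of a triangle, $c$ has the eigenvalue $-1$ with multiplicity $5$ and each element of $\G_6$ with multiplicity $2$. For a tetrahedron the multiplicities are $8$ and $4$.

\subsection{The classification}\label{sub:list}\

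Let $G$ be non-abelian and generated by the support of $M$, and let $M$ be braid-indecomposable. By \cite[Theorem 2.1]{HV1} and \cite[Section 2]{HV2}, either $\theta\geq3$ and $M$ belongs to one of the series, or $M$ appears in Table \ref{tab:types}. In types $\beta_2'$ and $\beta_2''$ we number the entries $M_2,M_3$ and put $d_1=0$. We say \emph{type $\beta'$} for $\beta_2'$ or $\beta_3'$, and likewise for $\beta''$.

\begin{table}[ht]
\caption{The sporadic tuples in characteristic zero.}\label{tab:types}
\begin{tabular}{l|l|l|l}
type & entries & $\dim\bB(M)$ & $\Delta_+$\\ \hline
$\Gamma_2$ & dimensions $2,2$ & $64$ & $10,01,11$\\
$\Gamma_4$ & dimensions $4,2$ & $2^{18}$ & $10,01,11,21$\\
$\Gamma_3',\Gamma_3''$ & triangle, dimension $2$ & $2304$ & $10,01,11,21$\\
$T$ & tetrahedron, point & $6^3\,72^3$ & $10,01,11,21,31,32$\\
$\beta_2'$ & point, triangle & $6\cdot12^3$ & see (iv)\\
$\beta_2''$ & segment, triangle & $6\cdot12^3$ & see (iv)\\
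$\beta_3'$ & point, point, triangle & $6^6\,12^7$ & see (iv)\\
$\beta_3''$ & point, segment, triangle & $6^6\,12^7$ & see (iv)
\end{tabular}
\end{table}

We use the following information from the same papers.

\begin{enumerate}
\item[(i)] In types $\Gamma_4$, $\Gamma_3'$, $\Gamma_3''$, the module $M_{11}$ is of the same kind as $M_1$, and $M_{21}$ is of the same kind as $M_2$ as a braided vector space. The two-dimensional $M_\beta$ in types $\Gamma_2$, $\Gamma_4$, $\Gamma_3'$, $\Gamma_3''$ are of diagonal type with $q_{00}=q_{11}=-1$. The product $q_{01}q_{10}$ is $-1$ in type $\Gamma_4$ and $1$ otherwise.

\item[(ii)] In type $\Gamma_4$, which is stable under reflections, $G$ is generated by $g,h,\epsilon$, where $\epsilon$ has order $4$, $hg=\epsilon gh$, $g\epsilon=\epsilon^{-1}g$ and $h\epsilon=\epsilon h$. The module $M_1$ has a basis $(y_a)$ of degrees $\epsilon^ag$, with $y_a^2=0$ in $\bB(M_1)$, and $\supp M_2=\{h,\epsilon^{-1}h\}$.

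\item[(iii)] Type $T$ is stable under reflections. The $M_\beta$ are tetrahedra for $\beta=10,11,21$ and points for $\beta=01,31,32$.

\item[(iv)] The reflection $R_3$ exchanges types $\beta'$ and $\beta''$, and the other reflections preserve the type. In type $\beta_3'$ the positive roots are
\begin{align*}
&100,\ 010,\ 110,\ 124,\ 134,\ 234 &&\text{(points)},\\
&012,\ 112,\ 122 &&\text{(segments)},\\
&001,\ 011,\ 111,\ 123 &&\text{(triangles)}.
\end{align*}
Those of $\beta_3''$ other than $001$ are obtained by replacing $d_3$ with $2d_2-d_3$. Those of $\beta_2'$ and $\beta_2''$ are the ones with $d_1=0$.

\item[(v)] All points among the entries of $M$ have the same parameter $p$. If $M_i$ is a point, then $m_{ij}\leq1$, and $c^2=p^{-m_{ij}}$ on $M_i\ot M_j$.

\item[(vi)] If an entry is a triangle, then $G/Z(G)\cong\mathbb S_3$ and the $g_a$ map to the transpositions. Hence a finite-dimensional simple module has dimension $3$ if its support maps to the transpositions, and dimension at most $2$ otherwise. The support of a segment maps to the $3$-cycles.
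\end{enumerate}

\subsection{Restrictions on the degrees of relations}\label{sub:restr}\

\begin{lemma}\label{lem:triangle}
Let $M_i$ be a triangle, and let $X$ be simple and finite-dimensional.
\begin{enumerate}
\item[(a)] If $\dim X=3$, then $\dim L^1(X)\geq4$.
\item[(b)] If $L^2(X)=0$, then $\dim X=1$ and $c^2=\id$ on $M_i\ot X$.
\item[(c)] Let $M$ be of type $\beta'$ and $i=3$. If $X$ is a composition factor of $T(V)_\delta$ with $L^2(X)=0$, then $3$ divides $d_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (vi), $c^2$ permutes the six components of $M_i\ot X$ with non-commuting degrees in two cycles of length three. Apply Remark \ref{rem:rank}.

(b) Suppose that $L^1(X)\neq0$. It is simple by (F5), and one of $X$, $L^1(X)$ has dimension $3$ by (vi). Apply (a) to $M_i$ and $X$, or to $M_i^*$ and $L^1(X)$. By (F5), the other module has dimension at least $4$, against (vi). So $c^2=\id$. Then $\supp X$ is central and each $g_a$ acts on $X$ by a scalar. Since $G$ is generated by its centre and the $g_a$, we get $\dim X=1$.

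(c) By (b), $X$ is the tensor product of $d_1$ copies of $M_1$, $d_2$ copies of $M_2$, and a one-dimensional composition factor $X'$ of $M_3^{\ot d_3}$. Each $g_a$ acts on $M_3$ by a signed permutation of order two. Hence $g_a$ acts on $X'$ by a sign, and the degree of $X'$, a central product of elements $g_b$, acts on $M_3$ by a sign. So $c^2=\pm p^{-d_2}$ on $M_3\ot X$, and this scalar is $1$ by (b).
\end{proof}

The simple modules of a triangle were studied in detail, over $\mathbb S_3$, in \cite{PV}.

\medbreak
For the rest of this subsection $M$ has type $T$, $\beta'$ or $\beta''$. A degree is \emph{low} if it is the sum of two distinct positive roots, or is $2\beta$ with $M_\beta$ not a point. It is \emph{high} if it is $6\beta$ with $M_\beta$ a point, a segment or a tetrahedron. By Subsection \ref{sub:rankone}, all degrees of $P_i$ are low or high.

We place the roots in a Euclidean space. In type $T$ they form a root system of type $G_2$, with lengths $1$ and $\sqrt3$. In type $\beta'$ we take
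\[ \alpha_1=(1,-1,0),\qquad\alpha_2=(0,1,-1),\qquad\alpha_3=\tfrac12(-1,-1,1). \]
The roots of points, segments and triangles then have lengths $\sqrt2$, $1$ and $\sqrt3/2$. This serves also for type $\beta''$, which has the same roots. Low degrees have length at most $3$, and high degrees have length at least $6$. Therefore:
\begin{equation}\label{eq:gap}
\begin{split}
&\text{if $\delta$ is high, then $\delta-\alpha_i$ is neither low nor high;}\\
&\text{if $\delta$ is low, then $\delta+\alpha_i$ and $\delta+2\alpha_3$ are not high.}
\end{split}
\end{equation}

The next lemma is our version of the antidominance argument in \cite{An1}. When $M_i$ is a point, put $h_i(\delta)=2d_i-\sum_{j\neq i}m_{ij}d_j$.

\begin{lemma}\label{lem:anti}
Let $M$ be of type $T$ or $\beta'$, and let $M_i$ be a point. If $\delta$ is low, $|\delta|_i\geq2$ and $\Rel(M)_\delta\neq0$, then $h_i(\delta)\leq0$.
\end{lemma}

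\begin{proof}
The lists of roots show that $h_i(\beta)\leq1$ for every positive root $\beta\neq\alpha_i$. So $h_i\leq2$ on the low degrees of $P_i$, and $\delta$ is one of them by Theorem \ref{thm:transf}(c). Let $X$ be a composition factor of $\Rel(M)_\delta$. By (v), $c^2=p^{h_i(\delta)}$ on $M_i\ot X$. If $h_i(\delta)\in\{1,2\}$, then $L^1(X)\neq0$, so $\delta+\alpha_i$ is a degree of $P_i$. It is low by \eqref{eq:gap}, but $h_i(\delta+\alpha_i)\geq3$.
\end{proof}

\section{Presentation by generators and relations}\label{sec:pres}

We determine the relations of Serre type in Subsection \ref{sub:serre} and those of high degree in Subsection \ref{sub:sextic}. The last three subsections deal with the other mixed degrees, type by type.

\subsection{Relations of Serre type}\label{sub:serre}\

Here $M$ is any tuple in Table \ref{tab:types}.

\begin{lemma}\label{lem:vanish}
$\Rel(M)_{n\alpha_i+\alpha_j}=0$ for all $i\neq j$ and $n\geq3$. In type $\beta''$, also $\Rel(M)_{\alpha_2+2\alpha_3}=0$.
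\end{lemma}

\begin{proof}
Write $L^n=L^n_{ij}$, $Z^n=Z^n_{ij}$ and $m=m_{ij}$, and use Theorem \ref{thm:transf}(b). Clearly $Z^n=0$ for $n>m+1$. Since $m=3$ only in type $T$, three steps remain.

\emph{Step I: if $m\geq2$, then $Z^{m+1}=0$.} Now $M_i$ has a basis $(y_a)$ of distinct degrees with $y_a^2=0$, so $y_a\ot y_aL^{m-1}$ vanishes in $Z^{m+1}$.

Suppose first that the $G$-homogeneous components $L^m_g$ have dimension one, and that the centralizer of each $g\in\supp L^m$ is transitive on $\supp M_i$. Some $y_aL^{m-1}$ contains $L^m_g$, and then all of them do. Hence $y_aL^{m-1}=L^m$ for all $a$, and $Z^{m+1}=0$. By (ii) and (vi), this covers every case except the one where $M_i$ is a triangle, $m=2$, and $L^2$ has central support.

In that case write $L^1=\bigoplus L^1_b$, where the line $L^1_b$ has degree in $g_bZ(G)$. Then $y_aL^1_b=0$ for $a\neq b$. Let $u\in L^1_b$. The three-term relation containing $y_ay_b$, applied to $u$, shows that $y_a\ot y_bu$ vanishes in $Z^3$ for $a\neq b$. We already know this for $a=b$. The elements $y_bu$ span $L^2$, so $Z^3=0$.

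\medskip
The other two steps use the following remark. Let a $G$-module $Y$ be a direct sum of lines that are permuted $2$-transitively, and let $\chi$ be a one-dimensional quotient of $Y$. Then $Y$ is the tensor product of $\chi$ with the permutation module, so it is the sum of $\chi$ and one other irreducible module. Hence a proper quotient of $Y$ that maps onto $\chi$ is equal to $\chi$.

\emph{Step II: in type $T$, with $i=1$, we have $Z^3=L^3$.} Let $M_2=\kk x$, and write the adjoint action as multiplication. The orbits of $(a,b)\mapsto(a\triangleright b,a)$ off the diagonal of $\F_4^2$ are
\[ O_t=\{(a,b):a+\kappa b=t,\ a\neq b\},\qquad t\in\F_4 . \]
No entry of a pair in $O_t$ equals $\kappa t$. By \eqref{eq:scalar} with $s=p^{-1}$, the space $L^2$ has a basis $(z_t)$ such that $y_ay_bx$ is a nonzero multiple of $z_t$ for every $(a,b)\in O_t$.

The relations $y_a^2$ kill $y_a\ot z_t$ whenever $t\neq\kappa^2a$. So $Z^3$ is a quotient of $Y=\bigoplus_a\kk\,y_a\ot z_{\kappa^2a}$. Fix $d$, and apply the three-term relation of the orbit $O_{\kappa^2d}$ to $y_dx$. For $(a,b)$ in this orbit we have $b\neq d$ and $b+\kappa d=\kappa^2a$. Hence the three terms $y_a\ot y_by_dx$ are nonzero and lie in distinct lines of $Y$. So $Z^3$ is a proper quotient of $Y$. It maps onto the point $L^3$, and the remark applies.

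\emph{Step III: in type $\beta''$, with $i=3$ and $j=2$, we have $Z^2=L^2$.} Index the lines $L^1_b$ as in Step I. The homogeneous basis $x_+,x_-$ of $M_2$ can be labelled so that $y_ax_\pm\in L^1_{a\pm1}$. These six elements are nonzero, since $G$ is transitive on the six lines $\kk y_a\ot x_\pm$. The relations $y_a^2$ therefore kill $y_a\ot L^1_b$ for $b\neq a$, and $Z^2$ is a quotient of $Y=\bigoplus_ay_a\ot L^1_a$. The element $\sum_ay_a\ot y_{a+1}x_-$ is nonzero in $Y$ and vanishes in $Z^2$. As $L^2$ is a point, the remark applies again.
\end{proof}

In types $T$, $\beta'$ and $\beta''$ we shall use the following relations. In each family the elements run over a basis of the indicated space.

\begin{enumerate}
\item[(Q)] The quadratic relations $\ker(\id+c)\subseteq V\ot V$.
\item[(C1)] $[x,[x,y]_c]_c$ for $y\in M_j$, whenever $M_i=\kk x$ is a point, $M_j$ is not a point and $m_{ij}=1$.
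\item[(C2)] $\sum[y,[y',x]_c]_c$ for $\sum y\ot y'\in\ker(c-p)\subseteq M_i\ot M_i$, whenever $M_j=\kk x$ is a point and $m_{ij}\neq0$.
\end{enumerate}

When $M_i$ is a triangle or a tetrahedron, (C2) is equivalent modulo (Q) to
\[ [y_a,[y_b,x]_c]_c+p\,[y_{a\triangleright b},[y_a,x]_c]_c=0,\qquad a\neq b . \]

\begin{lemma}\label{lem:serre}
Let $M$ be of type $T$, $\beta'$ or $\beta''$, and suppose that $M_i$ or $M_j$ is a point. Then the relations \emph{(Q), (C1), (C2)} of degrees $n\alpha_i+\alpha_j$ give a basis of $\bigoplus_n\Rel(M)_{n\alpha_i+\alpha_j}$.
\end{lemma}

\begin{proof}
If $M_i=\kk x$ is a point, then $L_{ij}=\kk[x]/(x^{m_{ij}+1})\ot M_j$ as a module over $\kk[x]/(x^6)$. Its relations are $(\ad x)^{m_{ij}+1}M_j$, which belong to (Q), (C1) or (C2). If $m_{ij}=0$, the only relations are $[M_i,M_j]$.

Let now $M_j$ be a point and $m_{ij}\neq0$. Then $L^1_{ij}\cong M_i\ot M_j$, so there is no relation for $n=1$, and $Z^2_{ij}=\bB^2(M_i)\ot M_j$. By \eqref{eq:scalar} with $s=p^{-1}\neq-1$, the kernel of $Z^2_{ij}\to L^2_{ij}$ is the isomorphic image of $\ker(c-p)\ot M_j$. Lemma \ref{lem:vanish} covers $n\geq3$.
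\end{proof}

\subsection{Sextic relations}\label{sub:sextic}\

Here $M$ has type $T$, $\beta'$ or $\beta''$.

\begin{definition}
\emph{Root modules} are defined recursively. Each $M_j$ is a root module of $M$. If $U$ is a root module of $R_i(M)$ contained in $K_i^\ell(R_i(M))$, then $T_i(U)$ is a root module of $M$.
\end{definition}

By (F3), a root module $U$ generates a copy of $\bB(U)$, and its degree is a positive root. Table \ref{tab:roots} gives a root module $U_\beta$ for each high degree $6\beta$. The entry $T_i(\gamma)$ means that $U_\beta$ is the image under $T_i$ of the root module of $R_i(M)$ listed for $\gamma$. In each case that module is an iterated commutator of modules $M'_j$ and $[M'_j,M'_i]$ with $j\neq i$, so its image is read from \eqref{eq:T}.

\begin{table}[ht]
\caption{Root modules. In types $\beta_2'$, $\beta_2''$ only $010$ and $012$ occur.}\label{tab:roots}
\begin{tabular}{l|l|l|l}
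type & $\beta$ & $U_\beta$ & origin\\ \hline
$T$ & $10$, $01$ & $\w1$, $\w2$ & \\
 & $11$ & $\w{21}$ & $T_2(10)$\\
 & $21$ & $\w{112}$ & $T_1(11)$\\
 & $31$ & $\w{1112}$ & $T_1(01)$\\
 & $32$ & $(\ad\w{21})^2\w1$ & $T_2(31)$\\ \hline
$\beta'$, $\beta''$ & $100$, $010$ & $\w1$, $\w2$ & \\
 & $110$ & $\w{12}$ & $T_1(010)$\\
 & $012$ & $\w{332}$ & $T_3(010)$\\
 & $112$ & $\w{3312}$ & $T_1(012)$\\ \hline
$\beta_3'$ & $122$ & $(\ad\w{23})^2\w1$ & $T_2(112)$\\
 & $124$ & $(\ad\w{332})^2\w1$ & $T_3(120)$\\
 & $134$ & $(\ad[\w{23},\w3])^2\w{21}$ & $T_2(124)$\\
 & $234$ & $(\ad[[\w{12},\w3],\w3])^2\w2$ & $T_1(134)$\\ \hline
$\beta_3''$ & $120$ & $\w{221}$ & $T_2(100)$\\
 & $122$ & $(\ad\w{32})^2\w1$ & $T_3(122)$\\
 & $132$ & $(\ad\w{23})^2\w{21}$ & $T_2(112)$\\
 & $232$ & $(\ad[\w{12},\w3])^2\w2$ & $T_1(132)$
\end{tabular}
\end{table}

Our last family of relations is:
\begin{enumerate}
\item[(S)] the sextic relation of $U_\beta$, for each $\beta$ in Table \ref{tab:roots}.
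\end{enumerate}

\begin{lemma}\label{lem:sextic}
Let $U$ be a root module of degree $\beta$ which is a point, a segment or a tetrahedron. Then $\Rel(M)_{6\beta}$ has dimension one, and is spanned by the sextic relation of $U$.
\end{lemma}

\begin{proof}
Choose $i$ with $\alpha_i\neq\beta$. Then $(P_i)_{6\beta}=\Rel(M_\beta)_{6\beta}$, so $\dim\Rel(M)_{6\beta}\leq1$ by Theorem \ref{thm:transf}(c).

We show by induction on the construction of $U$ that the class of its sextic relation is nonzero. For $U=M_j$ this is Theorem \ref{thm:transf}(a). Let $U=T_i(U')$. The class for $U'$ is nonzero in $\Rel(R_i(M))$, hence also in $\Rel K_i^\ell(R_i(M))$. By (F3), the class for $U$ is nonzero in $N_i$. By \eqref{eq:gap} and Proposition \ref{prop:bound}, $N_i$ vanishes in degree $6\beta-\alpha_i$. So the class is nonzero in $N_i/M_i\cdot N_i$, and Theorem \ref{thm:transf}(c) applies.
\end{proof}

\subsection{Presentation when there are at most four positive roots}\

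\begin{prop}\label{prop:B2}
Let $\kk$ have any characteristic. Let $M=(M_1,M_2)$ have positive roots $10,01,11$ or $10,01,11,21$. Then $\bB(M)$ is presented by:
\begin{itemize}
\item the defining relations of $\bB(U)$, for $U=M_1$, $M_2$, $\w{21}$, $\w{112}$;
\item the relations in Theorem \ref{thm:transf}\emph{(b)}, for $n\leq m_{ij}+1$;
\item the relations $[\w{112},\w{12}]=0$.
\end{itemize}
\end{prop}

\begin{proof}
By Theorem \ref{thm:transf} we need only consider mixed degrees $\delta$. Such a degree occurs in $P_1$, so it is a multiple of $11$, a multiple of $21$, or $32$; the last two cases require that $21$ be a root.

The root $11$ spans an extremal ray of the cone of degrees of $K_2$. By (F4), the part of $K_2$ on this ray is $\bB(\w{21})$. Hence the bar complexes of these two algebras coincide on the ray, and $\Rel(\w{21})_\delta=(N_2)_\delta$ maps onto $\Rel(M)_\delta$. The same argument applies to $21$, $K_1$ and $\w{112}$.

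Let $\delta=32$. Since $K_1$ is generated by $L_{12}$, the space $(N_1)_\delta$ is the kernel of
\[ \w{112}\ot\w{12}\ \oplus\ \w{12}\ot\w{112}\longrightarrow(K_1)_\delta . \]
This map is onto, and by (F4) its kernel has dimension $\dim\w{112}\cdot\dim\w{12}$. Let $M'=R_1(M)$. As $\delta$ is not a root, $[M_2',[M_2',M_1']]=0$. By \eqref{eq:T} we get $[\w{112},\w{12}]=0$, and these commutators fill the kernel.
\end{proof}

\begin{theorem}\label{thm:Gamma}
Let $M$ be of type $\Gamma_2$, $\Gamma_4$, $\Gamma_3'$ or $\Gamma_3''$. Then $\bB(M)$ is presented by the quadratic relations $\ker(\id+c)$, the cubic relations \eqref{eq:cubic} for $X=M_j$, $j\neq i$, and the defining relations of $\bB(U)$ for $U=M_1$, $M_2$, $\w{21}$, $\w{112}$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:B2} and Lemma \ref{lem:vanish}, it remains to prove $\Rel(M)_{32}=0$ when $21$ is a root. Let $X$ be a composition factor of $\Rel(M)_{32}$, and take $i=1$. The space $(P_1)_{42}$ consists of the quadratic relations of $M_{21}$, so it has dimension at most $3$ by (i). By Theorem \ref{thm:transf}(c), it is enough to show $\dim L^1(X)\geq4$.

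In types $\Gamma_3'$ and $\Gamma_3''$ we have $\dim X=3$, so this is Lemma \ref{lem:triangle}(a). In type $\Gamma_4$, each $f\in\supp X$ is a word with an odd number of letters $g$. Hence $f$ inverts $\epsilon$, and $hfh^{-1}=\epsilon f$. So $\dim X\geq4$, and $f$ commutes with at most two of the $\epsilon^ag$. The components of $M_1\ot X$ with non-commuting degrees thus have total dimension at least $8$, and Remark \ref{rem:rank} applies.
\end{proof}

\begin{remark}
The relations of the algebras $\bB(U)$ in the theorem are explicit. For triangles see Subsection \ref{sub:rankone}. For $\dim U=2$ they are $y_0^2$, $y_1^2$ and $[y_0,y_1]_c$, except in type $\Gamma_4$, where the last one is $[y_0,y_1]_c^2$. A four-dimensional $U$ in type $\Gamma_4$ is a tuple of type $\Gamma_2$ over the subgroup generated by its support, so the theorem applies to it.
\end{remark}

\subsection{Presentation when the type is $T$}\

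\begin{theorem}\label{thm:T}
Let $M$ be of type $T$. Then \emph{(Q), (C1), (C2)} and \emph{(S)} form a minimal set of defining relations of $\bB(M)$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:transf} and Lemmas \ref{lem:serre} and \ref{lem:sextic}, these relations give a basis of $\Rel(M)$ in all degrees that are high or not mixed. Let $\delta$ be low and mixed, and suppose that $X$ is a composition factor of $\Rel(M)_\delta$. Then $\delta$ occurs in $P_1$, and $2d_2\leq d_1$ by Lemma \ref{lem:anti}. So $\delta$ is $42$, $52$ or $63$. We take $i=1$ and use
\[ (P_1)_{52}=M_{31}\ot M_{21},\quad (P_1)_{62}=0,\quad (P_1)_{63}=M_{31}\ot M_{32},\quad (P_1)_{73}=0 . \]

Let $\delta=42$ or $52$. An element of $\supp X$ permutes the $g_a$ as an affine map of $\F_4$ with linear part $\kappa^{d_1}\neq1$. So it commutes with at most one $g_a$, and it has at least four conjugates. The components of $M_1\ot X$ with non-commuting degrees have total dimension at least $12$. By Remark \ref{rem:rank}, $\dim L^1(X)\geq6$. But $\dim(P_1)_{\delta+\alpha_1}\leq4$, against Theorem \ref{thm:transf}(c).

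Let $\delta=63$. Then $X\cong M_2^{\ot3}\ot X'$, where $X'$ is a one-dimensional composition factor of $M_1^{\ot6}$. The degree of $X'$ is a central product of six elements $g_b$, so it acts trivially on $M_1$. Since $g_a^3=-\id$ on $M_1$, the element $g_a$ acts on $X'$ by a scalar $\zeta$ with $\zeta^3=1$. Hence $c^2=p^{-3}\zeta=-\zeta\neq1$ on $M_1\ot X$. So $L^1(X)\neq0$, which contradicts $(P_1)_{73}=0$.
\end{proof}

\subsection{Presentation when the type is $\beta'$ or $\beta''$}\

We treat type $\beta'$ directly, and then pass to $\beta''$ by the reflection $R_3$. Throughout, the modules $L(X)$ refer to $i=3$, and a $3$-sector is named by $d_1d_2$.

\begin{lemma}\label{lem:betaprime}
In type $\beta'$, $\Rel(M)$ vanishes in all low mixed degrees.
\end{lemma}

\begin{proof}
Let $X$ be a composition factor of $\Rel(M)_\delta$, with $\delta$ low and mixed. By Lemma \ref{lem:anti},
\[ 2d_1\leq d_2,\qquad d_3\geq2d_2-d_1 . \]
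The roots other than $\alpha_3$ lie in the sectors $10$, $01$, $11$, $12$, $13$, $23$, where their largest values of $d_3$ are $0,2,2,4,4,4$. The table lists the sectors with $2d_1\leq d_2$ that contain low degrees of $P_3$, and the largest value $D$ of $d_3$ among those degrees. Recall that twice the root of a point is not counted.
\begin{center}
\begin{tabular}{c|ccccccc}
sector & $02$ & $12$ & $13$ & $14$ & $24$ & $25$ & $36$\\ \hline
$D$ & 4 & 4 & 6 & 6 & 7 & 8 & 8\\
$2d_2-d_1$ & 4 & 3 & 5 & 7 & 6 & 8 & 9
\end{tabular}
\end{center}
In every case $d_3+2>D$. By \eqref{eq:gap} and Theorem \ref{thm:transf}(c), $L^2(X)=0$. Lemma \ref{lem:triangle} gives $\dim X=1$ and $3\mid d_2$. As $d_3\leq D$, only $\delta=135$ and $\delta=136$ remain. In the first case $d_3$ is odd, so $\dim X=3$ by (vi). In the second, $(P_3)_\delta=M_{012}\ot M_{124}$ is simple of dimension $2$. Both are contradictions.
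\end{proof}

Together with Theorem \ref{thm:transf} and Lemmas \ref{lem:serre} and \ref{lem:sextic}, this determines $\Rel(M)$ in type $\beta'$. In low degrees with $|\delta|_3\geq2$, it consists of three simple modules,
\begin{equation}\label{eq:three}
M_1\ot M_1\ot M_2,\qquad M_1\ot M_2\ot M_2,\qquad M_2\ot M_2\ot M_3,
\end{equation}
of degrees $210$, $120$ and $021$. In type $\beta_2'$ only the last one occurs.

\begin{lemma}\label{lem:simple}
In type $\beta'$, the part $N$ of $N_3$ in the sector of any of the modules \eqref{eq:three} is a simple object of $\cY_3(M)$.
\end{lemma}

\begin{proof}
Let $X$ be the corresponding module in \eqref{eq:three}. By Theorem \ref{thm:transf}(c), $N$ is generated by $X$ as a $\bB(M_3)$-module, and $L(X)$ is a composition factor. Suppose that there is a further composition factor $L(Y)$. We grade by $d_3$ and show that $L^2(Y)=0$.

\emph{Sector $21$.} Here $P_3=M_{100}\ot(M_{110}\oplus M_{111}\oplus M_{112})$ lies in degrees $0,1,2$. Its degree $0$ is exhausted by $X$, so $Y$ has degree at least $1$.

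\emph{Sector $12$.} Here $P_3$ lies in degrees at most $4$. The module $N$ is a quotient of $\bB(M_3)\ot X$, whose first three layers have dimensions $1,3,4$. On $M_3\ot X$ we have $c^2=p^{-2}\in\G_3$, and $p^2$ is not an eigenvalue of $c$ on $M_3\ot M_3$. By \eqref{eq:scalar}, the first three layers of $L(X)$ also have dimensions $1,3,4$. So $Y$ has degree at least $3$.

\emph{Sector $02$.} Here $P_3$ lies in degrees $1$ to $4$. In degree $1$ it is $M_{010}\ot M_{011}$, of dimension $3$. In degree $2$ it is $\Rel(M_{011})\oplus(M_{010}\ot M_{012})$, of dimension $7$. On $M_3\ot X$, the map $c^2$ is $p^{-2}$ times the square of the braiding of $M_3$. It has the eigenvalue $1$ with multiplicity $2$, so $\dim L^1(X)=7$. Again $Y$ has degree at least $3$.

In each case $Y$ lies in one of the last two degrees allowed by $P_3$, so $L^2(Y)=0$. Since $d_2$ is $1$ or $2$, this contradicts Lemma \ref{lem:triangle}(c).
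\end{proof}

We can now finish the last four types.

\begin{theorem}\label{thm:beta}
Let $M$ be of type $\beta_2'$, $\beta_3'$, $\beta_2''$ or $\beta_3''$. Then \emph{(Q), (C1), (C2)} and \emph{(S)} form a minimal set of defining relations of $\bB(M)$.
\end{theorem}

\begin{proof}
For type $\beta'$ this follows from Theorem \ref{thm:transf} and Lemmas \ref{lem:serre}, \ref{lem:sextic} and \ref{lem:betaprime}.

Let $M$ be of type $\beta''$, so that $\widetilde M=R_3(M)$ is of type $\beta'$. In the degrees with $|\delta|_3\leq1$ there are only quadratic relations, by Theorem \ref{thm:transf}(a) and Lemmas \ref{lem:vanish} and \ref{lem:serre}. The high degrees are covered by Lemma \ref{lem:sextic}.

Let $\delta$ be low, with $|\delta|_3\geq2$ and $\Rel(M)_\delta\neq0$. Then $N_3(M)$ is nonzero in the sector of $\delta$. By Theorem \ref{thm:transf}(d) so is $N_3(\widetilde M)$, and by part (c) so is $\Rel(\widetilde M)$. A sector containing a high degree has $d_1\geq6$ or is $06$, so it contains no low degree. Hence $\delta$ lies in one of the sectors $21$, $12$, $02$.

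By Lemma \ref{lem:simple} and Theorem \ref{thm:transf}(d), the part of $N_3(M)$ in each of these sectors is simple. So, by (F5) and Theorem \ref{thm:transf}(c), the part of $\Rel(M)$ in the sector is a simple object of $\yd$. We already know a nonzero submodule of it. In sector $21$ it is spanned by (C1), and in sector $12$ by (C2), by Lemma \ref{lem:serre}; note that $\ker(c-p)$ is a line in $M_2\ot M_2$, because $\dim\bB^2(M_2)=2$ and $\dim\w{221}=1$. In sector $02$ it is spanned by the two quadratic relations of the segment $M_2$. Therefore there are no other relations.
\end{proof}

The numbers of relations in the Introduction follow from the eigenvalues of $c$ in Subsection \ref{sub:rankone}, from Table \ref{tab:roots}, and from $\dim\ker(\id-c^2)|_{M_i\ot M_j}=\dim M_i\dim M_j-\dim L^1_{ij}$.

\begin{thebibliography}{MPSW}

\bibitem[AG]{AG} N. Andruskiewitsch and M. Gra\~na, \emph{From racks to pointed Hopf algebras}, Adv. Math. 178 (2003), 177--243.

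\bibitem[AHS]{AHS} N. Andruskiewitsch, I. Heckenberger and H.-J. Schneider, \emph{The Nichols algebra of a semisimple Yetter--Drinfeld module}, Amer. J. Math. 132 (2010), 1493--1547.

\bibitem[An1]{An1} I. Angiono, \emph{On Nichols algebras with standard braiding}, Algebra Number Theory 3 (2009), 35--106.

\bibitem[An2]{An2} I. Angiono, \emph{On Nichols algebras of diagonal type}, J. Reine Angew. Math. 683 (2013), 189--251.

\bibitem[An3]{An3} I. Angiono, \emph{A presentation by generators and relations of Nichols algebras of diagonal type and convex orders on root systems}, J. Eur. Math. Soc. 17 (2015), 2643--2671.

\bibitem[AnG]{AnG} I. Angiono and O. S. Guti\'errez, \emph{Pointed Hopf algebras over non-abelian groups with decomposable braidings, II}, arXiv:2612.06253.

\bibitem[ALS]{ALS} I. Angiono, S. Lentner and G. Sanmarco, \emph{Pointed Hopf algebras over nonabelian groups with nonsimple standard braidings}, Proc. Lond. Math. Soc. 127 (2023).

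\bibitem[AnS]{AnS} I. Angiono and G. Sanmarco, \emph{Pointed Hopf algebras over non abelian groups with decomposable braidings, I}, J. Algebra 549 (2020); arXiv:1905.04285.

\bibitem[Gr]{Gr} M. Gra\~na, \emph{On Nichols algebras of low dimension}, Contemp. Math. 267 (2000), 111--134.

\bibitem[HS1]{HS1} I. Heckenberger and H.-J. Schneider, \emph{Root systems and Weyl groupoids for Nichols algebras}, Proc. Lond. Math. Soc. 101 (2010), 623--654.

\bibitem[HS2]{HS2} I. Heckenberger and H.-J. Schneider, \emph{Yetter--Drinfeld modules over bosonizations of dually paired Hopf algebras}, Adv. Math. 244 (2013), 354--394.

\bibitem[HS3]{HS3} I. Heckenberger and H.-J. Schneider, \emph{Hopf algebras and root systems}, Math. Surveys Monogr. 247, Amer. Math. Soc., 2020.

\bibitem[HV1]{HV1} I. Heckenberger and L. Vendramin, \emph{The classification of Nichols algebras over groups with finite root system of rank two}, J. Eur. Math. Soc. 19 (2017), 1977--2017; arXiv:1311.2881.

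\bibitem[HV2]{HV2} I. Heckenberger and L. Vendramin, \emph{A classification of Nichols algebras of semisimple Yetter--Drinfeld modules over non-abelian groups}, J. Eur. Math. Soc. 19 (2017), 299--356; arXiv:1412.0857.

\bibitem[Ko]{Ko} B. Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. 74 (1961), 329--387.

\bibitem[MPSW]{MPSW} M. Mastnak, J. Pevtsova, P. Schauenburg and S. Witherspoon, \emph{Cohomology of finite-dimensional pointed Hopf algebras}, Proc. Lond. Math. Soc. 100 (2010), 377--404.

\bibitem[MS]{MS} A. Milinski and H.-J. Schneider, \emph{Pointed indecomposable Hopf algebras over Coxeter groups}, Contemp. Math. 267 (2000), 215--236.

\bibitem[PV]{PV} B. Pogorelsky and C. Vay, \emph{Verma and simple modules for quantum groups at non-abelian groups}, Adv. Math. 301 (2016), 423--457.

\end{thebibliography}

\end{document}
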